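# Break-up of short dispersion-managed pulses in the normal dispersion regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Short pulses are studied rigorously within the integral evolution model of a two-step dispersion map. For normal path-average dispersion, the Gaussian approximation predicts a branch of short, weakly unstable solitons. We prove that solitons of this shape do not exist at short durations: the only possible limiting spectrum is a semicircle. We also prove that short pulses of any smooth shape are nonlinearly unstable. Perturbations as small as any given power of the pulse duration grow into two satellites that carry a fixed fraction of the energy. The growth rate is found exactly. Along the short branch it tends to infinity, whereas the Gaussian prediction tends to zero.

## 1. Introduction

Dispersion management allows localized pulses to travel in a line whose path-average dispersion is normal, although a uniform fiber of this sign has no bright solitons. The slow dynamics of such pulses is governed by the integral model of Gabitov and Turitsyn [1] and of Ablowitz and Biondini [2]. Its solitons exist when the average dispersion is anomalous [3] or zero [4]; see [5] for a recent account of the rigorous theory.

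For the normal regime, Pelinovsky [6] found a long branch I and a short branch II in the Gaussian approximation, and concluded that branch II is linearly unstable. His evidence was a two-dimensional dynamical system and the numerical spectrum of the model linearized at a Gaussian, which is not a stationary solution. Iterations for a true soliton diverged on branch II, both in [6] and in [7], and its existence was left undecided. Other work refined the Gaussian system [8], showed that solitons in this regime cannot minimize the Hamiltonian [3, 9], and excluded them when the dispersion is too strongly normal [10].

A different picture comes from the formal asymptotics of Zakharov and Manakov [11] and of Ablowitz, Hirooka and Biondini [12]. There a short pulse keeps its spectral intensity and only acquires a phase. Satellite ("ghost") pulses are known to arise from mixing between different pulses of a signal [13]. We know of no earlier result on their exponential growth around a single pulse, and of no proof of the instability of short pulses in the integral model.

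In this paper we settle the fate of short Gaussian pulses within the integral model. They are not close to any soliton. They keep their spectrum over long distances if unperturbed, but they break up under very small perturbations. The mechanism is a modulational instability in the *frequency* variable, whose fastest modes are absent from the Gaussian ansatz.

Our strategy is to reduce the dynamics at each frequency to a lattice equation for a train of pulses, and to follow an unstable orbit of this lattice. High-order approximate solutions then give nonlinear instability, as in the method of Grenier [14]. The main obstacle is that the nonlinearity is logarithmically large. A modified energy removes the logarithm and yields the sharp upper bound on the growth rate.

## 2. Short-pulse limit: Main results

For a two-step map with accumulated dispersion $m>0$ and average dispersion $D_0$, the model reads [6]

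$$iW_\zeta-\tfrac12D_0\omega^2W+\frac1{4\pi^2}\iint\frac{\sin(m\omega_1\omega_2/2)}{m\omega_1\omega_2/2}\,W(\omega+\omega_1)W(\omega+\omega_2)\bar W(\omega+\omega_1+\omega_2)\,d\omega_1d\omega_2=0 .$$

Measuring $\omega$ in units of $\sqrt{2/m}$ and $W$ in units of $\sqrt{\pi m}$, we obtain

$$iW_\zeta+\delta\omega^2W+N(W)=0,\qquad \delta=-D_0/m. \tag{1}$$

Here $N(W)=N(W,W,W)$ has the kernel $\sin(\omega_1\omega_2)/(2\pi\omega_1\omega_2)$. The normal regime is $\delta>0$. An amplitude factor $\nu$ is removed by rescaling $\zeta$ by $\nu^2$ and $\delta$ by $\nu^{-2}$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The pulse $\check W(t)$ is defined by $W=\int\check We^{-i\omega t}dt$. The operator $\hat h$ multiplies $\check W$ by $h(t)$, and $L$ is this operator for $h=\log|t|$. For functions of $\xi=\omega/R$ the dual variable is called $\eta$.

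Up to a positive constant, $(N(W_1,W_2,W_3),W_4)$ equals $\int_{-1/2}^{1/2}\int u_1u_2\bar u_3\bar u_4\,dt\,dr$, where $u_j=e^{ir\partial_t^2}\check W_j$. Hence $(N(v,U,U),v)$ is real. The Strichartz estimate $\|u_j\|_{L^8_rL^4_t}\le C\|W_j\|$ gives

$$\|N(W_1,W_2,W_3)\|\le C\|W_1\|\|W_2\|\|W_3\|, \tag{2}$$

so (1) has a global flow on $L^2$. In the time domain [2, 7],

$$N(W_1,W_2,W_3)=\iiint K(x_1x_2)\,\check W_1(t_1)\check W_2(t_2)\overline{\check W_3(t_3)}\,e^{-i\omega(t_1+t_2-t_3)}dt_1dt_2dt_3, \tag{3}$$

where $x_j=t_j-t_3$ and

$$K(x)=\int_0^1\frac{\cos(x/r)}r\,dr=-\gamma-\log|x|+\operatorname{Cin}x,\qquad \operatorname{Cin}x=\int_0^x\frac{1-\cos u}u\,du. \tag{4}$$

Here $\gamma$ is Euler's constant. Define

$$c(t)=\operatorname{Cin}t^2,\qquad q(t)=K(t^2),\qquad p(t)=q-c=-\gamma-\log t^2 .$$

The function $q^2-p^2=c(2q-c)$ is positive for small $t\neq0$. It tends to $0$ as $t\to0$ and to $-\infty$ as $t\to\infty$. We set

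$$\sigma^2=\max_{t>0}\,(q^2-p^2), \tag{5}$$

and fix a point $y>0$ where the maximum is attained. The Taylor series of $\operatorname{Cin}$ gives $\sigma\approx0.172$ and $y\approx0.59$. These decimal values are not used in the proofs.

A *soliton* is a nonzero $\phi\in L^2$ with $(\mu-\delta\omega^2)\phi=N(\phi)$ for some real $\mu$. We call a sequence of solitons *short* if $\phi_n(\omega)=\nu_nA_n(\omega/R_n)$, where $\nu_n>0$, $R_n\to\infty$, and the $A_n$ are bounded in $H^s$ for some $s>1/2$ and converge in $L^2$ to some $\Phi\ne0$.

**Theorem 1.** *For every short sequence of solitons with $\delta_n>0$ there are $P_0,P_2>0$ such that*

$$|\Phi(\xi)|^2=\max(P_0-P_2\xi^2,0),\qquad \delta_nR_n^2\sim2P_2\nu_n^2\log R_n,\qquad \|A_n'\|\to\infty .$$

*In particular, for every $B$ there is $R_B$ such that no soliton of the normal regime has bandwidth $R=\|\omega\phi\|/\|\phi\|\ge R_B$ and time–bandwidth product $R\|\phi'\|/\|\phi\|\le B$.*

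The next theorem is our main result. It involves the quasi-linear phase of [11, 12],

$$\Theta(\xi)=\delta R^2\xi^2+(2\log R-\gamma-2L)|\Phi|^2 .$$

**Theorem 2.** *Let $\Phi$ be a Schwartz function with $\max|\Phi|=1$, put $W_R(\omega)=\Phi(\omega/R)$, and fix $\Lambda>0$, $0<\rho_0<1$ and $\lambda>\sigma$. Let $\theta$ be the fraction of $\int|\Phi|^2$ carried by the set $\{|\Phi|^2>\rho_0\}$. The following statements hold for all large $R$, uniformly for $|\delta|R^2\le(\log R)^\Lambda$ and $0\le T\le\Lambda\log R$.*

*(a) There is a solution of (1) with Schwartz initial data such that*

$$|W(\omega,0)-W_R(\omega)|\le e^{-\sigma\rho_0T}|W_R(\omega)|\ \text{ for all }\omega,\qquad \big\||W(T)|-|W_R|\big\|^2\ge c_0\theta\|W_R\|^2,$$

*where $c_0>0$ is an absolute constant. At $\zeta=T$, each of the two time windows $|t\mp y|\le R^{-1/2}$ contains at least $c_0\theta$ times the energy of $W_R$.*

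*(b) Every $L^2$ solution with $\|W(0)-W_R\|\le R^{-4}e^{-\lambda T}\|W_R\|$ satisfies*

$$\|W(\zeta)-e^{i\zeta\Theta}W_R\|\le R^{-1/2}\|W_R\|,\qquad 0\le\zeta\le T .$$

Thus a perturbation of relative size $R^{-n}$ cannot deform the spectrum before the distance $(n-4)\lambda^{-1}\log R$, and some such perturbation does so at $n(\sigma\rho_0)^{-1}\log R$. Both $\lambda$ and $\sigma\rho_0$ can be taken arbitrarily close to $\sigma$. In this sense the growth rate is exactly $\sigma$ times the peak spectral intensity. The deformation concerns $|W|$, so no phase, time shift or chirp can compensate for it.

**Corollary.** *For every short sequence of solitons of the normal regime there are solutions $W_n$ and distances $T_n$ with $\|W_n(0)-\phi_n\|=o(\|\phi_n\|)$ and $\big\||W_n(T_n)|-|\phi_n|\big\|\ge\frac12\sqrt{c_0}\,\|\phi_n\|$ for large $n$.*

## 3. Integral evolution model: Rigorous analysis

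We treat in turn the stationary problem, the linear spectrum of a pulse train, its non-stationary evolution, and the errors of the approximation.

### 3.1. Stationary solutions

*Proof of Theorem 1.* Put $t_j=\eta_j/R_n$ in (3). By (4),

$$N(\phi_n)(R_n\xi)=\nu_n^3\left[2\log R_n\,|A_n|^2A_n+\mathcal R_n\right].$$

The remainder has the form (3) for $A_n$, with a kernel bounded by $C(1+|\log|x_1||+|\log|x_2||)$. Minkowski's inequality gives

$$\|\mathcal R_n\|\le C\|A_n\|\iint\big(1+\big|\log|\eta_1-\eta_3|\big|\big)|\check A_n(\eta_1)\check A_n(\eta_3)|\,d\eta_1d\eta_3\le C. \tag{6}$$

Indeed, $\check A_n$ is bounded in $L^2$, and $\langle\eta\rangle^\epsilon\check A_n$ is bounded in $L^1$ for $\epsilon<s-1/2$. By interpolation, $A_n\to\Phi$ uniformly. Therefore

$$Q_nA_n\to|\Phi|^2\Phi\ \text{ in }L^2,\qquad Q_n(\xi)=\frac{\mu_n-\delta_nR_n^2\xi^2}{2\nu_n^2\log R_n}.$$

On a compact interval where $\Phi\neq0$, this forces the polynomials $Q_n$ to converge. Their limit $Q=P_0-P_2\xi^2$ satisfies $Q\Phi=|\Phi|^2\Phi$ on the whole line.

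Hence $|\Phi|^2=Q$ on each component of $\{\Phi\ne0\}$. Since $\Phi$ is continuous and vanishes at infinity, such a component is bounded and $Q$ vanishes at both ends. So $P_0,P_2>0$ and there is exactly one component. The function $|\Phi|=\sqrt{\max(Q,0)}$ is not in $H^1$, so no subsequence of $A_n$ is bounded in $H^1$.

If the last assertion of the theorem failed, we would get profiles with $\|A_n\|=\|\xi A_n\|=1$ and $\|A_n'\|\le B$. They are precompact in $L^2$, which contradicts what was just proved. ∎

### 3.2. Linear spectrum

Consider trains of short pulses located at the times $ky$,

$$U_A(\omega)=\sum_{k\in\mathbb Z}A_k(\xi)e^{-iky\omega},\qquad\xi=\omega/R .$$

In (3), the pulses with indices $k+j$, $k+l$, $k+j+l$ feed the index $k$. For them $x_1=-ly+\epsilon_1$ and $x_2=-jy+\epsilon_2$, where $\epsilon_i=(\eta_i-\eta_3)/R$. By (4) the kernel is the sum of two parts:

1. the terms $-\log|\epsilon_1|$ if $l=0$ and $-\log|\epsilon_2|$ if $j=0$;
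2. a function $\kappa_{jl}(\epsilon_1,\epsilon_2)$ that is smooth for $|\epsilon_i|\le y/2$, with derivatives growing at most polynomially in $j,l$.

The first part acts exactly as a real potential. Setting $\epsilon_i=0$ in the second, we get the leading nonlinearity $V[A]A+G(A)$, where

$$V[A]=(2\log R-\gamma-2L)|A|^2,\qquad G(a)_k=\gamma|a|^2a_k+\sum_{j,l}\kappa_{jl}\,a_{k+j}a_{k+l}\bar a_{k+j+l}.$$

Here $|a|^2=\sum|a_k|^2$ and, for $j,l\ne0$,

$$\kappa_{00}=-\gamma,\qquad\kappa_{j0}=\kappa_{0j}=-\gamma-\log|jy|,\qquad\kappa_{jl}=K(jly^2).$$

The coefficients are real and even in each index, so the lattice equation $i\dot a+G(a)=0$ conserves $|a|^2$.

Let $e_k$ be the unit sequences, and let $\ell^1_d$ have the norm $\sum\langle k\rangle^d|a_k|$. Every complex multiple of $e_0$ is an equilibrium. The real-linear operator $\mathcal A=iG'(e_0)$ is given by

$$(\mathcal Ab)_0=0,\qquad(\mathcal Ab)_k=i\big[p(ky)b_k+q(ky)\bar b_{-k}\big]\quad(k\neq0).$$

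On the pair $(b_k,\bar b_{-k})$ it is a $2\times2$ matrix whose square is the scalar $(q^2-p^2)(ky)\le\sigma^2$. The exponential of each block is therefore $O(e^{\sigma\tau})$. For large $k$ we have $|q|\le|p|/2$, and these exponentials are uniformly bounded. Thus, in every $\ell^1_d$,

$$\|e^{\tau\mathcal A}\|\le Ce^{\sigma\tau},\qquad\tau\ge0. \tag{7}$$

The vector $a^{(1)}=(c(y)+i\sigma)(e_1+e_{-1})$ satisfies $\mathcal Aa^{(1)}=\sigma a^{(1)}$.

**Lemma 1.** *There are $z_0>0$ and a series $a(z)=e_0+za^{(1)}+z^2a^{(2)}+\cdots$, convergent in every $\ell^1_d$ for $|z|\le z_0$, such that for $0\le z\le z_0$*

$$\sigma z\,a'(z)=iG(a(z)),\qquad|a(z)|=1,\qquad\|G'(a(z))-G'(e_0)\|_{\ell^1_d\to\ell^1_d}\le C_dz .$$

*Proof.* For $n\ge2$ we must solve

$$(n\sigma-\mathcal A)a^{(n)}=i\sum G(a^{(n_1)},a^{(n_2)},a^{(n_3)}),$$

where $a^{(0)}=e_0$ and the sum runs over $n_1+n_2+n_3=n$ with all $n_i<n$. By induction, $a^{(n)}$ is supported in $|k|\le n$. The coefficients of $G$ that occur are then $O(\log n)$, while (7) gives $\|(n\sigma-\mathcal A)^{-1}\|\le C/n$.

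So the norms $\alpha_n=\|a^{(n)}\|_{\ell^1}$ obey $\alpha_n\le C\sum\alpha_{n_1}\alpha_{n_2}\alpha_{n_3}$. They are majorized by the Taylor coefficients of the analytic solution of $x=\alpha_1z+C(3x^2+x^3)$. With the support property, this gives convergence in all $\ell^1_d$ on a common disc. Conservation of $|a|^2$ along $z=e^{\sigma\tau}$ gives $|a(z)|=1$.

The part of $G$ with bounded coefficients is a bounded cubic map on $\ell^1_d$, so it satisfies the last estimate. The remaining part is $-2a_k\sum_j\log_+|k-j|\,|a_j|^2$. When we differentiate $|a_j|^2$, the two remaining factors of $a$ decay rapidly and absorb the logarithm. When we differentiate $a_k$, we get a diagonal operator. Since $|a|=1$, it differs from its value at $e_0$ by

$$-2\sum_{j\ne0}\big(\log_+|k-j|-\log_+|k|\big)|a_j|^2,$$

which is $O(z^2)$ uniformly in $k$. ∎

### 3.3. Non-stationary evolution

Put $\rho=|\Phi|^2$. Let $0\le\chi\le1$ be smooth, with compact support $J\subset\{\rho>\rho_0\}$. The choice $\chi=0$ is allowed. For a constant $0<z_1\le z_0$, fixed in Section 3.4, define

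$$Z=e^{\sigma\rho(\xi)(\zeta-T)},\qquad z=z_1\chi(\xi)Z,\qquad A^0=e^{i\zeta\Theta}\,\Phi\,a(z).$$

By Lemma 1, $|A^0|^2=\rho$ and

$$iA^0_\zeta+(\delta R^2\xi^2+V[A^0])A^0+G(A^0)=0. \tag{8}$$

The symbol $\lesssim$ will allow a factor $C(\log R)^C$, uniformly in $\delta$, $T$ and $0\le\zeta\le T$. We call a sequence $B=(B_k(\xi,\zeta))$ *admissible* if $B_k$ is supported in $J$ for $k\ne0$ and, for all $n,d$,

$$|\partial_\xi^nB_0|\lesssim\langle\xi\rangle^{-d},\qquad|\partial_\xi^nB_k|\lesssim\langle k\rangle^{-d}Z\quad(k\ne0).$$

The sequence $A^0$ is admissible. Admissibility is preserved by $\partial_\xi$, by multiplication by $e^{\pm i\zeta\Theta}$, and by the trilinear map associated with $V[A]A$. It is also preserved by cubic lattice sums like $G$ with polynomially bounded coefficients, because an output index $k\ne0$ requires a nonzero input index.

**Lemma 2.** *For every $M$ there is an admissible $B$, with $B=0$ at $\zeta=0$, such that $U=U_{A^0+B/R}$ satisfies, for large $R$,*

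$$r:=iU_\zeta+\delta\omega^2U+N(U),\qquad\|r\|\le R^{-M}\quad(0\le\zeta\le T).$$

*Proof. Expansion.* Expand $\kappa_{jl}(\epsilon_1,\epsilon_2)$ to order $M$. Powers of $\eta_i-\eta_3$ become derivatives in $\xi$. For admissible $A$, the residual of $U_A$ is therefore $U_{\mathcal F(A)}$ plus a remainder, where

$$\mathcal F(A)=iA_\zeta+(\delta R^2\xi^2+V[A])A+G(A)+\sum_{n=1}^MR^{-n}G_n(A).$$

The $G_n$ are cubic lattice sums in $A$ and its $\xi$-derivatives, with polynomially bounded coefficients.

For $|\epsilon_i|\le y/2$, the kernel of the remainder is at most $CR^{-M-1}\langle j,l,\eta_1,\eta_2,\eta_3\rangle^C$. Elsewhere $|(\eta_1,\eta_2,\eta_3)|\ge R/C$, so the same bound holds up to the logarithmic singularities at $x_1=0$ and $x_2=0$. These are integrable as in (6). The remainder thus has norm $\lesssim R^{-M-1/2}$ in $L^2(d\omega)$.

*Linear problem.* The linearization of (8) at $A^0$ is

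$$\mathcal LB=iB_\zeta+\Theta B+G'(A^0)B+(V'[A^0]B)A^0 .$$

We claim that for admissible $S$, the equation $\mathcal LB=S$ has an admissible solution with zero initial value. Write $B=e^{i\zeta\Theta}b+i\varphi A^0$ with $\varphi(\xi,\zeta)$ real. By phase invariance of (8), it suffices to solve, with zero data,

$$ib_\zeta+G'(\Phi a(z))b=\tilde S:=e^{-i\zeta\Theta}S,\qquad\varphi_\zeta=V'[A^0](e^{i\zeta\Theta}b).$$

If $b$ is admissible, all $\xi$-derivatives of $\varphi$ are $\lesssim1$, and then $B$ is admissible.

To find $b$, first subtract $-ie_0\int_0^\zeta\tilde S_0\,d\zeta'$. The operator $G'(\Phi e_0)$ annihilates multiples of $e_0$. Hence the new source is supported in $J$, and *all* its components are $\lesssim\langle k\rangle^{-d}Z$, together with their $\xi$-derivatives.

For fixed $\xi\in J$, the generator is, up to a constant phase rotation, $\rho\,[\mathcal A+O(z)]$ on $\ell^1_d$. Since $\int_0^T\rho z\,d\zeta\le z_1/\sigma$, (7) and Gronwall's inequality bound the propagator by $C_de^{\sigma\rho(\zeta-\zeta')}$. The solution is therefore

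$$\lesssim\int_0^\zeta e^{\sigma\rho(\zeta-\zeta')}Z(\zeta')\,d\zeta'=\zeta Z\lesssim Z .$$

Its $\xi$-derivatives solve the same equation, with extra sources made of lower derivatives. These cost only powers of $\log R$ and a factor $\log(2+|k|)$, which is absorbed by raising $d$. Induction proves the claim.

*Iteration.* By (8), $\mathcal F(A^0)=R^{-1}S$ with $S$ admissible. Suppose that $R(A-A^0)$ is admissible and $\mathcal F(A)=R^{-n}S$ with $n\ge1$ and $S$ admissible. Solve $\mathcal LB=-S$. Every surviving term of $\mathcal F(A+R^{-n}B)$ has a further factor $R^{-1}$, so this residual is $R^{-n-1}$ times an admissible sequence. After $M$ steps the lemma follows. ∎

### 3.4. Error estimates

A direct estimate of the linearized equation gives a growth rate of order $\log R$, which is useless over distances of order $\log R$. To do better we use the following lemma. The symbol $o(1)$ refers to $R\to\infty$.

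**Lemma 3.** *Let each of $U_1,\dots,U_n$ be $U$, $\bar U$, or a fixed Schwartz function of $\omega/R$. Suppose that $\mathcal K(t_1,\dots,t_n;t)$ and its gradient in $(t_1,\dots,t_n)$ are bounded by $C\langle t_1,\dots,t_n\rangle^C$, uniformly in $t$. Then the operator*

$$v\mapsto\int\mathcal K\,\check U_1(t_1)\cdots\check U_n(t_n)\,\check v(t)\,e^{-i\omega(t_1+\dots+t_n+t)}\,dt_1\cdots dt_n\,dt$$

*is bounded on $L^2$ for large $R$, with a bound independent of $R$ and $M$. If $\chi=0$, it differs by $o(1)$ in norm from $U_1\cdots U_n\hat h$, where $h(t)=\mathcal K(0;t)$.*

*Proof.* Each $U_i$ is a train whose amplitudes satisfy

$$\sum_k\langle k\rangle^d\sup|A_k|\le C_d,\qquad\sum_k\langle k\rangle^d\int\langle\eta\rangle^d|\check A_k|\,d\eta\lesssim1 .$$

The first bound comes from $A^0$, up to $o(1)$. Replace $t_i=k_iy+\eta_i/R$ by $k_iy$ in $\mathcal K$. By Minkowski's inequality and the second bound, the operator changes by $\lesssim R^{-1}$. What remains is a sum over $k_1,\dots,k_n$ of products of amplitudes and exponentials with the multipliers $\mathcal K(k_1y,\dots,k_ny;t)$. The first bound controls this sum. If $\chi=0$, only the term with all $k_i=0$ occurs. ∎

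In particular, for $\chi=0$ the operator $\hat h$ of a bounded Lipschitz function commutes with the $U_i$ up to $o(1)$.

**Lemma 4.** *Let $W$ be an $L^2$ solution of (1) and $v=W-U$. There is $\lambda$, independent of $R$ and $M$, such that for large $R$, as long as $\|v\|\le R^{-2}$ and $\zeta\le T$,*

$$\|v(\zeta)\|\le CR^{1/2}e^{\lambda\zeta}\big(\|v(0)\|+R^{-M}\big). \tag{9}$$

*If $\chi=0$, any $\lambda>\sigma$ can be used.*

*Proof.* By (2) and $\|U\|\le CR^{1/2}$,

$$iv_\zeta+\delta\omega^2v+2N(v,U,U)+N(U,U,v)=F,\qquad\|F\|\le R^{-M}+CR^{1/2}\|v\|^2 .$$

Put $\bar Uv=X+iY$ with $X,Y$ real. The functions $\|v\|^2$ and $X$ are differentiable in $\zeta$, as is seen by removing the factor $e^{i\delta\omega^2\zeta}$. Set

$$f=\operatorname{Im}(\bar vr+\bar UF),\qquad\mathcal S=\|F\|+\|f\|_{L^1}\le CR^{1/2-M}+CR\|v\|^2 .$$

*Step 1: the norm of $v$.* Since $(N(v,U,U),v)$ is real,

$$\tfrac12\tfrac d{d\zeta}\|v\|^2=-\operatorname{Im}(N(U,U,v),v)+O(\mathcal S\|v\|).$$

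Write $K(x_1x_2)=h_0(x_1)+h_0(x_2)+K_0$, where $h_0(x)=\log_+(1/|x|)$. Then

$$\partial_{x_1}K_0=\frac{\mathbf 1_{|x_1|<1}-\cos(x_1x_2)}{x_1},$$

which is at most $1+|x_1-x_2|$ in modulus, and likewise for $\partial_{x_2}K_0$. On the diagonal, $K_0(t,t)=q(t)-2h_0(t)$ is bounded. As $x_1-x_2=t_1-t_2$, Lemma 3 applies to $K_0$. The two logarithmic terms contribute exactly $2U\hat h_0(U\bar v)$. Hence

$$\tfrac12\tfrac d{d\zeta}\|v\|^2=4(\hat h_0X,Y)+O(\|v\|^2+\mathcal S\|v\|). \tag{10}$$

If $\chi=0$, Lemma 3 gives $N(U,U,v)=U\hat q(U\bar v)+o(\|v\|)$, so

$$\tfrac12\tfrac d{d\zeta}\|v\|^2=2(\hat qX,Y)+o(\|v\|^2)+O(\mathcal S\|v\|). \tag{11}$$

*Step 2: the spectral intensity.* The terms $-\gamma-\log|x_1|-\log|x_2|$ of the kernel act as a real potential, so they drop out of $\operatorname{Im}(\bar WN(W))$. Relabel the variables in the complex conjugate of the remaining term. For Schwartz $W$ this gives

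$$-2\operatorname{Im}(\bar WN(W))=i\int\Gamma\,\check W(t_1)\check W(t_2)\overline{\check W(t_3)\check W(t_4)}\,e^{-i\omega\tau}\,dt_1\cdots dt_4, \tag{12}$$

where

$$\tau=t_1+t_2-t_3-t_4,\qquad\Gamma=\operatorname{Cin}(x_1x_2)-\operatorname{Cin}\big(x_1(x_2-\tau)\big).$$

The quotient $\Gamma/\tau$ is smooth, with polynomially bounded derivatives. The equations for $U$ and $v$ show that $2(X_\zeta-f)$ is the derivative of (12) at $U$ in the direction $v$.

When $\tau$ is bounded, the time variable of $v$ is controlled by the other time variables. So Lemma 3 applies to $\Gamma/\tau$ times a cutoff in $\tau$; the resulting bounds extend to $v\in L^2$ by density. For every $h\in L^2$ supported in $[-1,1]$ we obtain

$$\|\hat hX_\zeta\|\le C\sup|th(t)|\,\|v\|+C\|h\|\,\mathcal S. \tag{13}$$

Now let $\chi=0$, and set the three time variables of $U$ to zero. Then $\Gamma$ equals $-c(t)$, $0$, $c(t)$, $0$ when $v$ is in the first, second, third and fourth position, respectively. Also $|U|^2=\rho+o(1)$. For smooth, real, compactly supported $h(t)$ and $\psi(\xi)$, with $h$ even, Lemma 3 therefore gives

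$$\hat h(\psi X_\zeta)=\widehat{hc}\,(\rho\psi Y)+o(\|v\|)+O(\mathcal S). \tag{14}$$

*Step 3: the general bound.* Take $\mathcal E=\|v\|^2+\|\hat h_0X\|^2$. By (10) and (13),

$$\tfrac12\mathcal E'\le C_*\mathcal E+C\mathcal S\sqrt{\mathcal E}, \tag{15}$$

with $C_*$ independent of $R$ and $M$. Moreover $\|\hat h_0X\|\le C\|X\|_{L^1}\le CR^{1/2}\|v\|$. While $\|v\|\le R^{-2}$, we have $\mathcal S\le CR^{1/2-M}+CR^{-1}\|v\|$. Gronwall's inequality gives (9) for any $\lambda>C_*$.

*Step 4: the sharp bound.* Let $\chi=0$ and $\sigma<\lambda'<\lambda$. Split $q=q_1+q_2$ by a smooth even cutoff, with $q_1$ supported in a small interval $|t|\le t_0$ on which $q>0$. The function $q_2$ is bounded and Lipschitz, and it vanishes near $0$. The function $g=2q_2-c$ satisfies $cg\le\sigma^2$, by (5).

For each $t$, consider the numbers $\beta>0$ with

$$|g+c\beta^2|<2\lambda'\beta. \tag{16}$$

Since $cg<\lambda'^2$, they form a nonempty open interval, whose right endpoint is at least $\lambda'/c(t)$. This interval contains $1$ for large $|t|$, because $q\to0$. A partition of unity thus gives a smooth even $\beta(t)$ that satisfies (16) and equals $1$ for large $|t|$. We can arrange $\beta\ge\beta_0$, where $\beta_0\in(0,1]$ does not depend on $t_0$.

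Choose a smooth, real, compactly supported $\psi(\xi)$ with $\rho\psi^2\le1$, and with $\rho\psi^2=1$ where $\rho\ge\rho_1$. Put $v_1=\psi X$, $v_2=\psi Y$, $h=\beta^2-1$, and

$$\mathcal E=\|v\|^2+(\hat hv_1,v_1)+\epsilon^{-2}\|\hat q_1X\|^2 .$$

Since $\|v_1\|^2+\|v_2\|^2\le(1+o(1))\|v\|^2$, we have

$$\mathcal E\ge(\beta_0^2-o(1))\|v\|^2+\epsilon^{-2}\|\hat q_1X\|^2,\qquad\mathcal E\ge\|\hat\beta v_1\|^2+\|v_2\|^2-o(\|v\|^2).$$

By (11) and (14), up to errors $o(\mathcal E)+O(\mathcal S\sqrt{\mathcal E})$,

$$\tfrac12\mathcal E'=2(\hat q_1X,Y)+\epsilon^{-2}(\hat q_1X,\hat q_1X_\zeta)+2(\hat q_2X,Y)+(\widehat{hc}\,v_1,\rho v_2).$$

The first term is at most $C\epsilon\beta_0^{-1}\mathcal E$. By (13), the second is at most $C(\epsilon\beta_0)^{-1}\sup|tq_1|\,\mathcal E$, up to the same errors.

In the third term write $Y=\rho\psi^2Y+(1-\rho\psi^2)Y$. The last piece is supported where $\rho<\rho_1$, so it contributes at most $C\sqrt{\rho_1}\sup|q_2|\,\|v\|^2$. The other piece gives $2(\hat q_2v_1,\rho v_2)+o(\|v\|^2)$. We combine it with the fourth term, using $2q_2+hc=g+c\beta^2$. By (16) and $\rho\le1$, the sum is at most

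$$2\lambda'\|\hat\beta v_1\|\|v_2\|\le(\lambda'+o(1))\mathcal E .$$

Choose $\epsilon$, then $t_0$, then $\rho_1$ small, and finally $R$ large. This gives (15) with some $C_*<\lambda$, and (9) follows as in Step 3. ∎

*Proof of Theorem 2.* Take $M>\lambda\Lambda+4$, with $\lambda$ as in Lemma 4.

(b) Let $\chi=0$. Then $U(0)=W_R$ and $\|U-e^{i\zeta\Theta}W_R\|\lesssim R^{-1}\|W_R\|$. The right side of (9) is $O(R^{-3})$. By continuity the condition $\|v\|\le R^{-2}$ persists up to $T$, which proves (b).

(a) The periodic function $H(z,\vartheta)=\sum a_k(z)e^{-ik\vartheta}$ satisfies $|H|=1+2c(y)z\cos\vartheta+O(z^2)$. Fix an absolute constant $z_1$ so small that

$$\frac1{2\pi}\int_0^{2\pi}(|H(z_1,\vartheta)|-1)^2d\vartheta\ge c(y)^2z_1^2,\qquad|a_{\pm1}(z_1)|\ge c(y)z_1,$$

and $|H-1|\le z/z_1$ for $0\le z\le z_1$. Choose $\chi$ so that $\int_{\{\chi=1\}}\rho\ge\frac12\theta\int\rho$.

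Let $W(0)=U(0)=\Phi(\xi)H(z(\xi,0),y\omega)$. Since $z(\xi,0)\le z_1e^{-\sigma\rho_0T}$, the required bound on the initial data holds. Lemma 4 and continuity give $\|W(T)-U(T)\|\le R^{-2}$. Hence $W(T)$ equals $e^{iT\Theta}\Phi\,H(z_1\chi,y\omega)$ up to $o(\|W_R\|)$.

Averaging over the fast variable $y\omega=yR\xi$, we find

$$\frac1R\big\||W(T)|-|W_R|\big\|^2\to\frac1{2\pi}\iint\rho\,(|H(z_1\chi,\vartheta)|-1)^2d\vartheta\,d\xi\ge\tfrac12c(y)^2z_1^2\,\theta\int\rho .$$

By admissibility, the $k$-th pulse of the train lies in $|t-ky|\le R^{-1/2}$, up to errors smaller than any power of $R^{-1}$. The pulses $k=\pm1$ have squared norms $R\int\rho|a_{\pm1}(z_1\chi)|^2d\xi+o(R)$, which obey the same lower bound. So (a) holds with $c_0=c(y)^2z_1^2/4$. ∎

*Proof of the Corollary.* Approximate $\Phi$ in $L^2$ by a Schwartz function, with relative error $\epsilon$, and normalize the amplitude. By Theorem 1, the rescaled dispersion satisfies $\delta R_n^2=O(\log R_n)$. Apply Theorem 2(a) with $\theta\ge1/2$ and $e^{-\sigma\rho_0T}\le\epsilon$. Then let $\epsilon\to0$ slowly as $n\to\infty$. ∎

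## 4. Discussion: Comparison with the Gaussian approximation

In the original variables, the pulse on branch II has the spectrum $(\pi E\sqrt{2\alpha})^{1/2}e^{-\alpha\omega^2/4}$, where $E$ is its energy and $\alpha$ its duration parameter. Fix $D_0<0$ and $m$, and let $\mu\to\infty$. Equations (13) and (14) of [6] give

$$\alpha\sim\frac{5|D_0|}{2\mu},\qquad E\sqrt\alpha\sim\frac{4m\mu}{5\log\mu}.$$

In our units, $R=\sqrt{m/\alpha}$ and the peak spectral intensity is $E\sqrt{2\alpha}/m$. After the amplitude is normalized, $\delta R^2\sim(\log R)/\sqrt2$, so Theorem 2 applies. The true growth rate and the rate given by Eq. (18) of [6] are

$$\lambda_{\rm true}=\frac{\sigma E\sqrt{2\alpha}}m\sim\frac{4\sqrt2\,\sigma}5\,\frac{\mu}{\log\mu},\qquad\lambda_{\rm Gauss}\sim\frac{2\sqrt3\,|D_0|}{m\sqrt{\log\mu}} .$$

The satellites appear at the times $\pm y\sqrt{m/2}$, which depend only on the map.

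The discrepancy has a simple heuristic explanation. A Gaussian ansatz can only describe perturbations at $|t|\sim1/R$. There $\sqrt{q^2-p^2}\sim t^2\sqrt{\log(1/|t|)}$, which reproduces the order of $\lambda_{\rm Gauss}$. The fastest perturbations lie far outside the pulse.

For short durations, this answers the existence question raised in [6]. By Theorem 1 there are no solitons near the Gaussians of branch II. If short solitons with a semicircular spectrum exist, the Corollary shows that their radius of stability shrinks to zero. Theorem 2(b) also justifies the quasi-linear approximation of [11, 12] over logarithmic distances, and Theorem 2(a) shows how it fails under small perturbations.

These results are asymptotic in the bandwidth, and they concern the averaged model. They do not decide whether semicircular solitons exist, and they do not address the long branch and its resonance with the continuous spectrum.
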